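\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Lane-Emden conjecture without variational structure:\\ a sharp Liouville theorem and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the radial solutions decide the existence of positive entire solutions of
\[
-\Delta_{p}u=|x|^{a}u^{s}v^{\delta},\qquad-\Delta_{q}v=|x|^{b}u^{\mu}v^{m}\qquad\text{in }\R^{N},
\]
when the system is not variational. For $a=b=0$ we prove that they do, in an open set of parameters $(p,q,s,m,\delta,\mu)$ which contains the superlinear Hamiltonian systems and a family of conformally invariant ones. The Liouville theorem holds there up to the exact radial threshold, with no condition at infinity, and on the threshold all the solutions are radial. We then show that the answer is negative in general. It is negative for two Laplacians with weights. Without weights, for $N\geqq4$ and $1<p\leqq4/3$, we construct bounded positive entire solutions of a cooperative system of finitely many $p$-Laplace equations which is homogeneous of a degree below the Sobolev exponent. Thus the Liouville theorem of Serrin and Zou does not extend to cooperative systems.\bigskip

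\textbf{Keywords} Quasilinear elliptic systems. Nonvariational problems. Liouville theorems. Nonradial ground states.\bigskip

\textbf{A.M.S. Subject Classification} 35B53, 35B33, 35J47, 35J92.
\end{abstract}

\section{Introduction}

Let $N\geqq3$. This article deals with the positive solutions of the Emden-Fowler system
\[
(S)\left\{
\begin{array}[c]{c}
-\Delta_{p}u=|x|^{a}u^{s}v^{\delta},\\
-\Delta_{q}v=|x|^{b}u^{\mu}v^{m},
\end{array}
\right.
\]
where $1<p,q<N$, $\delta,\mu>0$, $\min(p+a,q+b)>0$, and
\begin{equation}
\begin{gathered}
D=\delta\mu-(p-1-s)(q-1-m)>0,\\
0\leqq s<\frac{N(p-1)+p+pa}{N-p},\qquad0\leqq m<\frac{N(q-1)+q+qb}{N-q}.
\end{gathered}
\label{hyp}
\end{equation}
A \textit{ground state} (G.S.) is a positive solution in $\R^{N}$, with no assumption of symmetry, boundedness or decay. Solutions are weak, continuous, and of class $C^{1}$ except possibly at $0$ when there are weights. A \textit{Dirichlet solution} is a positive radial solution in a ball, with $u=v=0$ on the boundary.

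Bidaut-V\'{e}ron and Giacomini \cite[Theorem 1.1]{BG} proved that, under (\ref{hyp}), system $(S)$ has a radial G.S. or a Dirichlet solution. The radial theory therefore settles the existence of G.S. as soon as one has the following \textit{radial criterion}:
\[
(R)\qquad\text{\textit{if there is a Dirichlet solution, then there is no G.S., radial or not.}}
\]
For the Hamiltonian system $p=q=2$, $s=m=0$, a Dirichlet solution exists exactly under the hyperbola
\[
(\mathcal{H}_{0})\qquad\frac{N+a}{\delta+1}+\frac{N+b}{\mu+1}=N-2,
\]
see \cite[Theorem 1.4]{BG}, so that $(R)$ is the H\'{e}non-Lane-Emden conjecture. For $a=b=0$ it was known for $N\leqq4$ from \cite{PQS}, \cite{So}; see \cite{Mi} for other partial results. A proof for all dimensions and weights is given in the recent preprint \cite{OA}, and the G.S. on $\mathcal{H}_{0}$ with $a=b=0$ are classified in \cite{GHPY}.

These two works rest on the variational structure and on the Newton kernel. In general system $(S)$ has neither, and no formula is known for its radial threshold. The nonradial results concern supersolutions \cite{BP}, or two Laplacians when the method of moving spheres applies \cite{RZ}, \cite{GL}, or when the components are proportional \cite{MSS}. A compactness argument extends a Liouville theorem to nearby parameters, but it leaves out a neighbourhood of the threshold. To our knowledge $(R)$ was not known in any open set of parameters which meets the threshold.\medskip

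In Sections \ref{rad} to \ref{liou} we take $a=b=0$. Let $\mathcal{P}$ be the set of all $\pi=(p,q,s,m,\delta,\mu)$ which satisfy the conditions above, with its relative topology. It contains the Hamiltonian family and the conformal family,
\[
\mathcal{H}=\{\pi\in\mathcal{P}:p=q=2,\ s=m=0\},\qquad
\mathcal{C}=\Big\{\pi\in\mathcal{P}:p=q=2,\ s+\delta=\mu+m=\tfrac{N+2}{N-2}\Big\}.
\]
We denote by $\mathcal{L}$ the set of $\pi\in\mathcal{P}$ for which there is no G.S.

\begin{theorem}
\label{main}Let $a=b=0$. There is an open set $\mathcal{O}\subset\mathcal{P}$, containing $\mathcal{H}\cup\mathcal{C}$, such that for any $\pi\in\mathcal{O}$:

(i) The following are equivalent: $(S)$ has no G.S.; $(S)$ has no radial G.S.; $(S)$ has a Dirichlet solution.

(ii) If $\pi\in\partial\mathcal{L}$, then $(S)$ has a radial G.S., and every G.S. is obtained from it by a translation and a scaling.
\end{theorem}

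With $s=m=0$, this is the Lane-Emden conjecture for
\[
-\Delta_{p}u=v^{\delta},\qquad-\Delta_{q}v=u^{\mu},
\]
when $(\delta,\mu)$ ranges over a compact subset of $\{\delta\mu>1\}$ and $p,q$ are close enough to $2$. For every $s<N/(N-2)$, the theorem also covers the nonvariational system $p=q=2$, $s=m$ of \cite[Section 7]{BG} near the point where its threshold crosses the diagonal $\delta=\mu$. It implies universal bounds in arbitrary domains:

\begin{corollary}
\label{univ}Let $a=b=0$, $\pi\in\mathcal{O}$, and assume that there is no radial G.S. Then any positive solution in a domain $\Omega\neq\R^{N}$ satisfies
\[
(u^{s+1-p}v^{\delta})^{1/p}+(u^{\mu}v^{m+1-q})^{1/q}\leqq\frac{C(N,\pi)}{\operatorname{dist}(x,\partial\Omega)}.
\]
\end{corollary}

Near the threshold our proof uses no Pohozaev identity. We compare an arbitrary G.S. with the Dirichlet solution having the \textit{same parameters}, so that we never need to locate the threshold.\medskip

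In Section \ref{wei} we show that $(R)$ is \textit{false for system $(S)$ with weights}, although it holds for all weights in the Hamiltonian case.

\begin{theorem}
\label{weights}Let $p=q=2$, $m=0$, $b=-1$. For any large $\mu$ there exist $\delta>0$, $s>1$ and $a>-2$ such that
\begin{equation}
s+2\delta<\frac{N+2+2a}{N-2} \label{sub}
\end{equation}
and $(S)$ has a G.S. which tends to $0$ at infinity. For these values (\ref{hyp}) holds, there is a Dirichlet solution, and there is no radial G.S.
\end{theorem}

In Section \ref{cyc} we show that $(R)$ can also fail \textit{without weights}, for systems with more components. Let $p^{\ast}=Np/(N-p)$. By Serrin and Zou \cite{SZ}, the equation $-\Delta_{p}u=u^{s}$ has no positive entire solution when $0\leqq s<p^{\ast}-1$. For $p=2$, moving spheres extend this to cooperative systems of subcritical degree, see \cite{RZ}. There is no such extension for small $p$.

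\begin{theorem}
\label{cyclic}Let $N\geqq4$ and $1<p\leqq4/3$. There exist an integer $n$ and $s,\delta>0$, with
\[
p-1<s+2\delta<p^{\ast}-1,
\]
such that the system
\[
(SC)\qquad-\Delta_{p}u_{i}=u_{i}^{s}\,u_{i-1}^{\delta}u_{i+1}^{\delta},\qquad i\in\mathbb{Z}/n\mathbb{Z},
\]
has a bounded G.S. This system has a Dirichlet solution, and no radial G.S.
\end{theorem}

The set $\mathcal{O}$ and the integer $n$ are not explicit, and we do not decide $(R)$ for two equations without weights outside $\mathcal{O}$. The part of Theorem \ref{main} which concerns $\mathcal{H}$ uses the preprints \cite{OA} and \cite{GHPY}. The part which concerns $\mathcal{C}$, and Theorems \ref{weights} and \ref{cyclic}, do not. A lemma on the linearized system is postponed to Section \ref{lin}.

\section{The radial solutions\label{rad}}

Let $a=b=0$. System $(S)$ is invariant under the scalings $(\lambda^{\gamma}u(\lambda x),\lambda^{\xi}v(\lambda x))$, where
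\[
\gamma=\frac{p(q-1-m)+q\delta}{D},\qquad\xi=\frac{q(p-1-s)+p\mu}{D}.
\]
For a positive radial solution, regular at $0$, we use the variables of \cite{BG}:
\[
X=-\frac{ru^{\prime}}{u},\quad Y=-\frac{rv^{\prime}}{v},\quad Z=\frac{ru^{s}v^{\delta}}{|u^{\prime}|^{p-1}},\quad W=\frac{ru^{\mu}v^{m}}{|v^{\prime}|^{q-1}}.
\]
We regard them as functions of $r$, and the subscript $t$ means $r\,d/dr$. They satisfy
\[
(M)\left\{
\begin{array}[c]{ll}
X_{t}=X\big[X-\frac{N-p}{p-1}+\frac{Z}{p-1}\big], & Z_{t}=Z[N-sX-\delta Y-Z],\\[3pt]
Y_{t}=Y\big[Y-\frac{N-q}{q-1}+\frac{W}{q-1}\big], & W_{t}=W[N-\mu X-mY-W].
\end{array}
\right.
\]
Integrating the equations from $0$, we see that $0<Z,W<N$, and that $r^{-p^{\prime}}X$ and $r^{-q^{\prime}}Y$ have positive limits at $0$, where $p^{\prime}=p/(p-1)$.

We call \textit{monotone solution of radius} $R\in(0,\infty]$ a positive radial solution in $B_{R}$ such that $X,Y$ are nondecreasing and $u,v\rightarrow0$ as $r\rightarrow R$. When $R=\infty$ the second condition follows from the first.

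\begin{lemma}
\label{slide}A Dirichlet solution is monotone. If one exists, there is no radial G.S.
\end{lemma}

\begin{proof}
Let $(U,V)$ be a Dirichlet solution in $B_{1}$, with variables $\bar{X},\bar{Y}$, which tend to $\infty$ at $r=1$. Let $(u,v)$ be any positive radial solution in $B_{R}$. For $0<\lambda<R$ set
\[
\kappa(\lambda)=\sup_{0<r<1}\max\Big(\frac{X(\lambda r)}{\bar{X}(r)},\frac{Y(\lambda r)}{\bar{Y}(r)}\Big).
\]
The two quotients extend continuously to $(r,\lambda)\in[0,1]\times[0,R)$. Thus $\kappa$ is continuous and $\kappa(0+)=0$.

Suppose $\kappa(\lambda)\leqq1$, and put $\tilde{u}(r)=u(\lambda r)$, $\tilde{v}(r)=v(\lambda r)$. Then $\tilde{u}/U$ and $\tilde{v}/V$ are nondecreasing. So is $\tilde{u}^{s}\tilde{v}^{\delta}/(U^{s}V^{\delta})$, and so is the quotient of the integrals of these two functions over $B_{r}$. By the equations, $h=\tilde{u}^{\prime}/U^{\prime}$ is nondecreasing. Hence $\tilde{u}(r)-\tilde{u}(1)\geqq h(r)U(r)$, and
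\[
\frac{X(\lambda r)}{\bar{X}(r)}=\frac{h(r)U(r)}{\tilde{u}(r)}\leqq1-\frac{\tilde{u}(1)}{\tilde{u}(0)}.
\]
The same holds for $Y$, so $\kappa(\lambda)<1$. By continuity, $\kappa<1$ on $(0,R)$.

The choice $(u,v)=(U,V)$ shows that $\bar{X},\bar{Y}$ are increasing. If $R=\infty$, then $X(r)\leqq\bar{X}(r/\lambda)\rightarrow0$ as $\lambda\rightarrow\infty$, which is absurd.
\end{proof}

This proof applies without change to system $(SC)$.

\section{Compactness and critical systems\label{comp}}

\begin{lemma}
\label{cpt}Let $\pi_{k}\rightarrow\pi$ in $\mathcal{P}$. Up to a subsequence, the following holds.

(i) Any G.S. for the $\pi_{k}$ converge in $C_{loc}^{1}$, after translations and scalings, to a G.S. for $\pi$. In particular $\mathcal{L}$ is open.

(ii) Any monotone solutions for the $\pi_{k}$ can be scaled so that their radii tend to some $R\in(0,\infty]$, and they converge in $C_{loc}^{1}(B_{R})$ to a monotone solution of radius $R$ for $\pi$.
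\end{lemma}

\begin{proof}
Here and below we omit the index $k$ on the parameters.

(i) Let $M_{k}$ be the left side of the inequality of Corollary \ref{univ} for the G.S. $(u_{k},v_{k})$. The doubling lemma of \cite{PQS} gives points $x_{k}$ such that, with $\rho_{k}=1/M_{k}(x_{k})$, we have $M_{k}\leqq2/\rho_{k}$ in $B(x_{k},k\rho_{k})$. The functions $\tilde{u}_{k}(y)=u_{k}(x_{k}+\rho_{k}y)/u_{k}(x_{k})$ and $\tilde{v}_{k}(y)=v_{k}(x_{k}+\rho_{k}y)/v_{k}(x_{k})$ satisfy
\begin{equation}
-\Delta_{p}\tilde{u}_{k}=\alpha_{k}\tilde{u}_{k}^{s}\tilde{v}_{k}^{\delta},\qquad-\Delta_{q}\tilde{v}_{k}=\beta_{k}\tilde{u}_{k}^{\mu}\tilde{v}_{k}^{m},\qquad\alpha_{k}^{1/p}+\beta_{k}^{1/q}=1. \label{coef}
\end{equation}
In $B_{k}$ the right sides are at most $2^{p}\tilde{u}_{k}^{p-1}$ and $2^{q}\tilde{v}_{k}^{q-1}$. The Harnack inequality \cite{Tr} and the $C^{1,\sigma}$ estimates \cite{To} are uniform for $p,q$ in compact subsets of $(1,\infty)$. They give a positive limit, which solves (\ref{coef}) in $\R^{N}$ with coefficients $\alpha,\beta$.

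If $\beta=0$, then $\tilde{v}$ is positive and $q$-harmonic, so $\tilde{v}=1$ and $-\Delta_{p}\tilde{u}=\tilde{u}^{s}$. This contradicts \cite{SZ}, since $s<p^{\ast}-1$. Thus $\beta>0$, and likewise $\alpha>0$. As $D\neq0$, we can reduce the coefficients to $1$ by multiplying $\tilde{u}_{k},\tilde{v}_{k}$ by constants which have positive limits.

(ii) We normalize in the same way, with $x_{k}=0$. Then $0\leqq\tilde{u}_{k},\tilde{v}_{k}\leqq1$ and $|\tilde{u}_{k}^{\prime}|^{p-1},|\tilde{v}_{k}^{\prime}|^{q-1}\leqq r$. So the radii are bounded below, and we can pass to the limit in the integrated equations. The limit is positive in $B_{R}$: since $r^{N-1}|\tilde{u}^{\prime}|^{p-1}$ is nondecreasing, $\tilde{u}$ would change sign at a first zero, and similarly for $\tilde{v}$. If $R=\infty$, then $\alpha,\beta>0$ as above. If $R<\infty$, both limits vanish at $R$, and again $\alpha,\beta>0$.
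\end{proof}

We say that $\pi$ is \textit{critical} if $\pi\in\mathcal{C}$, or if $\pi\in\mathcal{H}$ and $(\delta,\mu)\in\mathcal{H}_{0}$. We use the following known results.\medskip

(A) If $\pi\in\mathcal{H}$ is under $\mathcal{H}_{0}$, there is no G.S. \cite{OA}.\medskip

(B) If $\pi$ is critical, there is a radial G.S. $(U,V)$, and it is the only G.S. up to translations and scalings. On $\mathcal{H}_{0}$ this is \cite[Theorem 1.1]{GHPY}. On $\mathcal{C}$, the two components of a G.S. are multiples of the same function $(c+|x-x_{0}|^{2})^{-(N-2)/2}$, see \cite{GL}, \cite{CL}; since $D\neq0$, they are equal.\medskip

(C) On $\mathcal{H}_{0}$, if $\delta\geqq\mu$, then $-\ln V/\ln r$ tends to $Y_{\infty}=\min(N-2,(N-2)\mu-2)$ at infinity \cite[Theorem 1.4]{BG}. We have $\delta Y_{\infty}>N$, because $(N-2)\delta\geqq N+2$ and $\delta((N-2)\mu-2)=N+2\mu+2$.\medskip

(D) On $\mathcal{H}_{0}$, every solution of the linearized system
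\begin{equation}
-\Delta\varphi=U^{s}V^{\delta}\Big(s\frac{\varphi}{U}+\delta\frac{\psi}{V}\Big),\qquad-\Delta\psi=U^{\mu}V^{m}\Big(\mu\frac{\varphi}{U}+m\frac{\psi}{V}\Big) \label{L}
\end{equation}
which tends to $0$ at infinity is a linear combination of the pairs
\begin{equation}
(\varphi_{0},\psi_{0})=(x\cdot\nabla U+\gamma U,\ x\cdot\nabla V+\xi V),\qquad(\varphi_{j},\psi_{j})=(\partial_{j}U,\partial_{j}V),\quad1\leqq j\leqq N, \label{ker}
\end{equation}
see \cite{FKP}.\medskip

The comparison principle will only give us lower bounds. We therefore need a one-sided form of (D), which is proved in Section \ref{lin}.

\begin{lemma}
\label{one}Let $\pi$ be critical. If $(\varphi,\psi)$ solves (\ref{L}) in $\R^{N}$, with $\varphi\geqq-CU$ and $\psi\geqq-CV$, then it is a linear combination of the pairs (\ref{ker}).
\end{lemma}

\section{Rigidity near a critical system\label{rig}}

Here is the main step. For the critical Hamiltonian system itself, an isolation theorem of this kind is proved in \cite[Section 2]{GHPY} by means of Newton potentials. We replace them by radial barriers.

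\begin{proposition}
\label{key}Every critical $\pi_{0}$ has a neighbourhood in $\mathcal{P}$ with the following property. If $(S)$ has a monotone solution of radius $R$ and a G.S., then $R=\infty$, and the two solutions coincide up to a translation and a scaling.
\end{proposition}

\begin{proof}
Suppose that this fails for some $\pi_{k}\rightarrow\pi_{0}$, with monotone solutions $(U_{k},V_{k})$ of radii $R_{k}$ and G.S. $(u_{k},v_{k})$. If $\pi_{0}\in\mathcal{H}$, we may assume $\delta\geqq\mu$ at $\pi_{0}$. There is no Dirichlet solution for $\pi_{0}$, by Lemma \ref{slide}. From Lemma \ref{cpt} and (B), we may suppose that $R_{k}\rightarrow\infty$ and that both sequences converge to $(U,V)$ in $C_{loc}^{1}$.

After a further translation and scaling of $(u_{k},v_{k})$, which tend to the identity, we have
\begin{equation}
\int_{B_{1}}(u_{k}-U_{k})\varphi_{j}\,dx=0,\qquad0\leqq j\leqq N. \label{orth}
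\end{equation}
Indeed, replace $u_{k}$ by $\lambda^{\gamma}u_{k}(\lambda x+y)$. As functions of $(\lambda,y)$, these integrals converge uniformly near $(1,0)$ to a map which vanishes at $(1,0)$. Its differential there is the Gram matrix of the $\varphi_{j}$, which is invertible, so the Brouwer degree gives the required zero.\medskip

1) \textit{A global lower bound.} For $R_{0}>1$, to be chosen independently of $k$, set
\[
\varepsilon_{k}=\sup_{B_{R_{0}}}\Big(\Big|\frac{u_{k}}{U_{k}}-1\Big|+\Big|\frac{v_{k}}{V_{k}}-1\Big|\Big)\rightarrow0.
\]
We claim that for large $k$
\begin{equation}
u_{k}\geqq(1-C\varepsilon_{k})U_{k},\qquad v_{k}\geqq(1-C\varepsilon_{k})V_{k}\qquad\text{in }B_{R_{k}}. \label{low}
\end{equation}
Let $F_{1}=U_{k}^{s}V_{k}^{\delta}$, $F_{2}=U_{k}^{\mu}V_{k}^{m}$, and
\[
\Phi_{i}(r)=\int_{0}^{r}F_{i}(\rho)\rho^{N-1}d\rho,\qquad\eta_{i}=1-\frac{\Phi_{i}(R_{0})}{\Phi_{i}(R_{k})}\in(0,1].
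\]
By (B) and (C), the limit $(U,V)$ satisfies $sX+\delta Y>N+\sigma$ at some radius $r_{1}$, with $\sigma>0$. The same holds for $(U_{k},V_{k})$ at $r_{1}$, and then on $[r_{1},R_{k})$ by monotonicity. Thus $F_{1}\leqq Cr^{-N-\sigma}$, and $\eta_{1}$ is as small as we wish if $R_{0}$ is large, uniformly for large $k$. If $\pi_{0}\in\mathcal{C}$, this is also true of $\eta_{2}$.

Let $\theta_{1},\theta_{2}$ be the largest numbers in $[0,1]$ such that $u_{k}\geqq\theta_{1}U_{k}$ and $v_{k}\geqq\theta_{2}V_{k}$ in $B_{R_{k}}$. Then $-\Delta_{p}u_{k}\geqq\omega F_{1}$, with $\omega=\theta_{1}^{s}\theta_{2}^{\delta}$. Define a decreasing radial function $w$ on $[R_{0},R_{k})$ by $w(R_{k})=0$ and
\[
r^{N-1}|w^{\prime}|^{p-1}=\Phi_{1}(R_{0})+\omega\big(\Phi_{1}(r)-\Phi_{1}(R_{0})\big).
\]
Then $-\Delta_{p}w=\omega F_{1}$. Since $r^{N-1}|U_{k}^{\prime}|^{p-1}=\Phi_{1}$ and $U_{k}(R_{k})=0$, we have
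\[
\big(1-\eta_{1}(1-\omega)\big)^{1/(p-1)}U_{k}\leqq w\leqq U_{k}.
\]
The comparison principle gives $u_{k}\geqq(1-\varepsilon_{k})w$ for $R_{0}<|x|<R_{k}$. Arguing in the same way for $v_{k}$, we obtain
\begin{align}
\theta_{1} & \geqq(1-\varepsilon_{k})\big(1-\eta_{1}(1-\theta_{1}^{s}\theta_{2}^{\delta})\big)^{1/(p-1)},\label{t1}\\
\theta_{2} & \geqq(1-\varepsilon_{k})\big(1-\eta_{2}(1-\theta_{1}^{\mu}\theta_{2}^{m})\big)^{1/(q-1)}. \label{t2}
\end{align}
Recall that $1-\theta^{c}\leqq\max(1,c)(1-\theta)$ on $[0,1]$ for $c\geqq0$. Hence, with $C$ independent of $R_{0}$ and $k$,
\begin{equation}
1-\theta_{i}\leqq\varepsilon_{k}+C\eta_{i}(2-\theta_{1}-\theta_{2}),\qquad i=1,2. \label{t3}
\end{equation}
If $\pi_{0}\in\mathcal{C}$, this proves (\ref{low}) for a large $R_{0}$.

If $\pi_{0}\in\mathcal{H}$, then $\eta_{2}$ need not be small, but $m/(q-1)\rightarrow0$. We have $\theta_{1}>0$ by (\ref{t1}). Let us check that $\theta_{2}>0$, which is clear when $R_{k}<\infty$. If $R_{k}=\infty$, let $\theta(r)=\inf_{B_{r}}v_{k}/V_{k}$. We compare $v_{k}$ in $B_{2r}$ with the radial solution of the Dirichlet problem with right side $\theta_{1}^{\mu}\theta(r)^{m}F_{2}\mathbf{1}_{B_{r}}$. This gives, on $|x|=r\geqq1$,
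\[
v_{k}\geqq c\,\theta(r)^{m/(q-1)}\,r|V_{k}^{\prime}(r)|\geqq c\,Y_{k}(1)\,\theta(r)^{m/(q-1)}V_{k}(r),
\]
with $c>0$ independent of $r$. Applying it where the infimum is attained, we see that $\theta(r)$ is bounded away from $0$.

Now (\ref{t2}) and $\eta_{2}\leqq1$ give $\theta_{2}^{q-1-m}\geqq(1-\varepsilon_{k})^{q-1}\theta_{1}^{\mu}$. Thus $1-\theta_{2}\leqq C(\varepsilon_{k}+1-\theta_{1})$. Together with (\ref{t3}) for $i=1$, this proves (\ref{low}) for a large $R_{0}$, which is now fixed.\medskip

2) \textit{The linearized limit.} The difference $u_{k}-U_{k}$ satisfies
\begin{equation}
-\operatorname{div}\big(A_{k}\nabla(u_{k}-U_{k})\big)=c_{k}(u_{k}-U_{k})+d_{k}(v_{k}-V_{k}), \label{diff}
\end{equation}
where $A_{k}$ is the mean value of the differential of $\zeta\mapsto|\zeta|^{p-2}\zeta$ on the segment $[\nabla U_{k},\nabla u_{k}]$. The coefficients $c_{k},d_{k}$ are nonnegative, and converge locally uniformly to those of (\ref{L}). There is a similar equation for $v_{k}-V_{k}$. Since $U_{k}^{\prime}$ and $U^{\prime}$ vanish only at $0$, the matrix $A_{k}$ is locally uniformly elliptic in $B_{R_{k}}\setminus\{0\}$, and $A_{k}\rightarrow I$ locally uniformly in $\R^{N}\setminus\{0\}$.

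If $\varepsilon_{k}=0$, then (\ref{low}), (\ref{diff}) and the strong maximum principle give $(u_{k},v_{k})=(U_{k},V_{k})$ in $B_{R_{k}}$. Then $R_{k}=\infty$ since $u_{k}>0$, contrary to our assumption. So we can define
\[
\varphi^{k}=\frac{u_{k}-U_{k}}{\varepsilon_{k}}\geqq-CU_{k},\qquad\psi^{k}=\frac{v_{k}-V_{k}}{\varepsilon_{k}}\geqq-CV_{k}.
\]
These functions are bounded in $B_{R_{0}}$. On each compact subset of $\R^{N}\setminus\{0\}$ they are bounded below, and so are the right sides of their equations. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, bounds them in $L_{loc}^{1}(\R^{N}\setminus\{0\})$. The coupling is of order zero with locally bounded coefficients. So the Moser iteration, applied to both equations together, bounds them in $L_{loc}^{\infty}$, and then in $H_{loc}^{1}$ and in a local H\"{o}lder norm.

A subsequence converges locally uniformly in $\R^{N}\setminus\{0\}$ to a solution $(\varphi,\psi)$ of (\ref{L}). It is bounded near $0$, so it is a solution in $\R^{N}$. By Lemma \ref{one} it is a combination of the pairs (\ref{ker}), and by (\ref{orth}) it is zero.\medskip

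3) \textit{The origin.} In $B_{1}$ the quotient $u_{k}^{s}v_{k}^{\delta}/F_{1}$ lies between $(1-\varepsilon_{k})^{s+\delta}$ and $(1+\varepsilon_{k})^{s+\delta}$. So for a fixed large $K$,
\[
-\Delta_{p}\big((1-K\varepsilon_{k})U_{k}\big)\leqq-\Delta_{p}u_{k}\leqq-\Delta_{p}\big((1+K\varepsilon_{k})U_{k}\big)\qquad\text{in }B_{1}.
\]
We add constants to these barriers and apply the comparison principle in $B_{\rho}$, $\rho<1$. It gives
\[
\sup_{B_{\rho}}|\varphi^{k}|\leqq\max_{\partial B_{\rho}}|\varphi^{k}|+K\big(U_{k}(0)-U_{k}(\rho)\big),
\]
and a similar bound for $\psi^{k}$. Letting $k\rightarrow\infty$ and then $\rho\rightarrow0$, we find that $\varphi^{k},\psi^{k}\rightarrow0$ uniformly in $B_{R_{0}}$. This contradicts the definition of $\varepsilon_{k}$.
\end{proof}

\section{The Liouville theorem\label{liou}}

\begin{lemma}
\label{sup}If $\pi_{0}\in\mathcal{H}$ is above $\mathcal{H}_{0}$, there is no Dirichlet solution for $\pi$ near $\pi_{0}$.
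\end{lemma}

\begin{proof}
Otherwise there are Dirichlet solutions $(U_{k},V_{k})$ for some $\pi_{k}\rightarrow\pi_{0}$. As there is none for $\pi_{0}$, Lemmas \ref{slide} and \ref{cpt} allow us to suppose that their radii $R_{k}$ tend to $\infty$, and that they converge to a radial G.S. We use the Pohozaev function of \cite[Section 6]{BG}, with the exponents of $\pi_{0}$:
\[
\mathcal{E}=r^{N-2}uv\Big[XY-\frac{Y(N-W)}{\mu_{0}+1}-\frac{X(N-Z)}{\delta_{0}+1}\Big].
\]
For $\pi_{0}$ it satisfies $\mathcal{E}_{t}=-\eta\,r^{N-2}uvXY$, where $\eta=N-2-\frac{N}{\delta_{0}+1}-\frac{N}{\mu_{0}+1}>0$. So it is negative along the limit, and its value $\mathcal{E}_{k}$ along $(U_{k},V_{k})$ satisfies $\mathcal{E}_{k}(1)<0$ for large $k$.

By $(M)$ we have $|(1/X_{k})_{t}+1|\leqq C/X_{k}$, and $1/X_{k}$ vanishes at $R_{k}$. The same holds for $Y_{k}$. Hence, for a small fixed $\tau$, both $X_{k}$ and $Y_{k}$ lie in $[1/(2\tau),2/\tau]$ at $r_{k}=e^{-\tau}R_{k}$, and $\mathcal{E}_{k}(r_{k})>0$. On $[1,r_{k}]$, by monotonicity, $X_{k}$ and $Y_{k}$ stay between two positive constants. There $(M)$ gives $(\mathcal{E}_{k})_{t}=r^{N-2}U_{k}V_{k}(-\eta X_{k}Y_{k}+o(1))<0$, which is a contradiction.
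\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To each $\pi_{0}\in\mathcal{H}\cup\mathcal{C}$ we attach an open neighbourhood. If $\pi_{0}\in\mathcal{H}$ is under $\mathcal{H}_{0}$, we take it inside $\mathcal{L}$, by (A) and Lemma \ref{cpt}. If it is above $\mathcal{H}_{0}$, we take it from Lemma \ref{sup}. If $\pi_{0}$ is critical, we take it from Proposition \ref{key}. Let $\mathcal{O}$ be the union of these neighbourhoods.

(i) In none of them can a Dirichlet solution and a G.S. coexist. If there is no radial G.S., there is a Dirichlet solution by \cite[Theorem 1.1]{BG}. The three statements are thus equivalent.

(ii) Let $\pi\in\mathcal{O}\cap\partial\mathcal{L}$. The neighbourhoods of the first kind are contained in $\mathcal{L}$, and those of the second kind do not meet $\mathcal{L}$. So $\pi$ lies in one of the third kind. It is a limit of parameters which have Dirichlet solutions, hence it has a monotone solution, by Lemmas \ref{slide} and \ref{cpt}. It has a G.S., since $\mathcal{L}$ is open. Proposition \ref{key} gives the conclusion.
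\end{proof}

\begin{proof}[Proof of Corollary \ref{univ}]
If the estimate fails, the doubling lemma gives solutions on balls $B(x_{k},k\rho_{k})$ as in the proof of Lemma \ref{cpt} (i). That proof then produces a G.S., which Theorem \ref{main} excludes.
\end{proof}

\section{A counterexample with weights\label{wei}}

Here $p=q=2$, $m=0$ and $b=-1$. Condition (\ref{sub}) excludes the radial G.S. because they satisfy $Y<N-2$. We look for a solution concentrated away from the origin, for which the mean value of $-x\cdot\nabla v/v$ exceeds $N-2$.

Let $Q=(N+2)/(N-2)$, let $G$ be the Newton kernel, and write $x=y+de_{1}$ with $d\geqq1$. Let $U=c_{N}(1+|y|^{2})^{-(N-2)/2}$ solve $-\Delta U=U^{Q}$, and set $\nu=U^{Q+1}/\int U^{Q+1}$. Since $|x|^{-1}$ is locally in $L^{\kappa}$ for some $\kappa>N/2$, a decomposition into unit cubes gives, uniformly in $d$,
\begin{equation}
G\ast\Theta\leqq CU,\qquad\text{where }\Theta=(1+|y|)^{-N-1}(1+|x|^{-1}). \label{pot}
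\end{equation}
We write $v[u]=G\ast(|x|^{-1}u^{\mu})$.

\begin{lemma}
\label{beta}For any large $\mu$ there exists $d$ such that
\[
\beta:=\int\operatorname{div}(x\nu)\,\ln v[U]\,dx>N-2.
\]
\end{lemma}

\begin{proof}
Let $k=(N-2)\mu/2\geqq N+2$ and $r=|y|$. Set
\[
g=(1+r^{2})^{-k},\qquad v_{0}=G\ast g,\qquad v_{1}=G\ast(y_{1}g),\qquad w_{d}=G\ast(d|x|^{-1}g).
\]
The function $v[U]$ is a constant multiple of $w_{d}$. Distinguishing $r\leqq d/2$ and $r\geqq d/2$, we find $|d(d|x|^{-1}-1)+y_{1}|\,g\leqq C\Theta/d$. By (\ref{pot}), $d\ln(w_{d}/v_{0})\rightarrow-v_{1}/v_{0}$ uniformly as $d\rightarrow\infty$. Now $\operatorname{div}(x\nu)=\operatorname{div}(y\nu)+d\,\partial_{1}\nu$, and $\int\partial_{1}\nu\,\ln v_{0}=0$ by symmetry. Therefore
\[
\lim_{d\rightarrow\infty}\beta=N-2-I_{1}+I_{2},\qquad I_{1}=\int\Big(N-2+\frac{rv_{0}^{\prime}}{v_{0}}\Big)\nu,\qquad I_{2}=-\int\frac{v_{1}}{v_{0}}\,\partial_{1}\nu.
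\]
Let $\tilde{g}=(1+r^{2})^{1-k}$. We have
\[
(N-2)v_{0}+rv_{0}^{\prime}=\int_{r}^{\infty}\rho\,g(\rho)\,d\rho=\frac{\tilde{g}}{2(k-1)},\qquad v_{1}=-\frac{\partial_{1}(G\ast\tilde{g})}{2(k-1)}.
\]
Since $g\geqq1/e$ for $r\leqq k^{-1/2}$, we have $v_{0}\geqq ck^{-1}(1+\sqrt{k}\,r)^{2-N}$. Hence
\[
0\leqq I_{1}\leqq C\int(1+\sqrt{k}\,r)^{N-2}\tilde{g}\,dy\leqq Ck^{-N/2}.
\]
The integrand of $I_{2}$ is nonnegative, because $v_{1}$ and $-\partial_{1}\nu$ have the sign of $y_{1}$. As $k\rightarrow\infty$, both $g/\int g$ and $\tilde{g}/\int g$ concentrate to the unit mass at $y=0$. Thus $kv_{1}/v_{0}\rightarrow(N-2)y_{1}/(2r^{2})$ for $y\neq0$, and Fatou's lemma gives $\liminf kI_{2}>0$. Since $N\geqq3$, we get $I_{2}>I_{1}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Fix $\mu$ and $d$ as in the lemma. We perturb $U$ as in \cite{AGP}, but we take the exponents $s,a$ as unknowns. Let $E$ be the space of continuous functions, invariant under the orthogonal maps which fix $e_{1}$, with the norm $\sup|u|/U$. Define
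\[
H(u,s,a,\delta)=u-G\ast\big(|x|^{a}u^{s}v[u]^{\delta}\big)
\]
near $(U,Q,0,0)$ in $E\times\R^{3}$. There $u/U$ and $v[u]/U$ lie between two positive constants. The function $|x|^{a}U^{s+\delta}$ and its derivatives of order at most two in $(s,a,\delta)$ are bounded by $C\Theta$. So $H$ is a $C^{1}$ map into $E$, by (\ref{pot}), and $H(U,Q,0,0)=0$.

At this point $\partial_{u}H$ is the map $\varphi\mapsto\varphi-G\ast(QU^{Q-1}\varphi)$, a compact perturbation of the identity. By (D), its kernel is spanned by $\zeta_{1}=\partial_{1}U$ and $\zeta_{2}=x\cdot\nabla U+\frac{N-2}{2}U$. By the symmetry of $G$, a function $G\ast(U^{Q}h)$ is in its range if and only if $\int U^{Q}\zeta_{j}h=0$ for $j=1,2$, that is
\[
\int h\,\partial_{1}\nu=0,\qquad\int h\operatorname{div}(x\nu)=0.
\]
The derivative of $H$ in the direction $(\dot{s},\dot{a},\dot{\delta})$ corresponds to $h=\dot{s}\ln U+\dot{a}\ln|x|+\dot{\delta}\ln v[U]$. For this $h$ the two conditions read
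\begin{equation}
-\dot{a}\int\frac{x_{1}}{|x|^{2}}\,\nu+\dot{\delta}\int\ln v[U]\,\partial_{1}\nu=0,\qquad\frac{N-2}{2}\,\dot{s}-\dot{a}+\beta\dot{\delta}=0. \label{solv}
\end{equation}
The first integral is positive, by reflection in $\{x_{1}=0\}$. So (\ref{solv}) is an invertible system for $(\dot{s},\dot{a})$. The implicit function theorem, with $u-U$ in a complement of the kernel, gives a $C^{1}$ curve $\delta\mapsto(u,s,a)$ of zeros of $H$. Its tangent at $\delta=0$ satisfies (\ref{solv}) with $\dot{\delta}=1$. Hence
\[
s+2\delta-\frac{N+2+2a}{N-2}=2\delta\Big(1-\frac{\beta}{N-2}\Big)+o(\delta)<0
\]
for small $\delta>0$. The pair $(u,v[u])$ is a G.S., and both components are $O(|x|^{2-N})$.

Finally $s>1$ and $D=\delta\mu+s-1>0$, so (\ref{hyp}) holds. By \cite[Proposition 5.5]{BG}, the conditions $s>1$ and (\ref{sub}) imply that there is no radial G.S., and that there is a Dirichlet solution.
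\end{proof}

\section{A counterexample without weights\label{cyc}}

Let $N\geqq4$ and $1<p\leqq4/3$. We now set
\[
Q=p^{\ast}-1,\qquad U=(1+|x|^{p^{\prime}})^{-(N-p)/p},\qquad\nu=U^{p^{\ast}}\Big/\int U^{p^{\ast}}.
\]
The translates, dilates and positive multiples of $U$ are the positive extremals of the Sobolev inequality \cite{Ta}. They are also the only positive solutions in $D^{1,p}(\R^{N})$ of the equations $-\Delta_{p}u=cu^{Q}$, $c>0$, see \cite{Ve}.

We look for a solution of $(SC)$ of the form $u_{i}(x)=w(x-iLe_{1})$, where $w$ is $nL$-periodic in $x_{1}$ and
\begin{equation}
-\Delta_{p}w=c\,w^{s}\,w(\cdot+Le_{1})^{\delta}\,w(\cdot-Le_{1})^{\delta},\qquad c>0. \label{shift}
\end{equation}
The construction rests on the next lemma: on average, $\ln U$ decays faster when it is seen from a point slightly off its centre. This is false for $p=2$.

\begin{lemma}
\label{gain}For small $L>0$,
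\[
\alpha(L):=-\int x\cdot(\nabla\ln U)(x+Le_{1})\,\nu(x)\,dx>\frac{N-p}{p}.
\]
\end{lemma}

\begin{proof}
The function $\alpha$ is even, and it is of class $C^{2}$ because $p^{\prime}\geqq4$. Let $r=|x|$ and $z=r^{p^{\prime}}/(1+r^{p^{\prime}})$. Then $\operatorname{div}(x\nu)=N(1-p^{\prime}z)\nu$, and
\[
h:=-\Delta\ln U=\frac{N-p}{p-1}\,\frac{z}{r^{2}}\,\big(N-2+p^{\prime}(1-z)\big).
\]
By rotation invariance and integration by parts,
\[
\alpha(0)=\frac{N-p}{p},\qquad\alpha^{\prime\prime}(0)=\frac{1}{N}\int(x\cdot\nabla h)\,\nu=\int(p^{\prime}z-1)\,h\,\nu.
\]
In the variable $z$, the measure $zr^{-2}\nu\,dx$ is a multiple of $z^{A}(1-z)^{B-1}dz$, where $A=(N-2)/p^{\prime}$ and $B=N-A$. Computing the Beta integrals, we find that $\alpha^{\prime\prime}(0)$ is a positive multiple of
\[
(N-2)(p^{\prime}-3)+\frac{p^{\prime}B}{N+2}\,(p^{\prime}-4),
\]
which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
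Fix $L<1/2$ as in the lemma.\medskip

1) \textit{The fixed point problem.} Let $\tau_{1}=(N-1-p)/(p-1)$. The inequality $\tau_{1}Q>N$ is equivalent to $N>p^{2}+p$, which holds. Fix $\tau\in(N/Q,\tau_{1})$. Let $E$ be the space of continuous even functions on $\R^{N}$, with the norm $\|u\|=\sup(1+|x|)^{\tau}|u|$, and let
\[
\mathcal{B}=\{(u,s)\in E\times\R:\|u-U\|\leqq\rho,\ |s-Q|\leqq\rho\}.
\]
We take $\rho$ so small that on $\mathcal{B}$ we have $s>p-1$, $\tau s>N$, and $u\geqq U/2$ in $B_{1}$. For $(u,s)\in\mathcal{B}$ and $\delta\in[0,1]$, set $\bar{u}=\max(u,\kappa U)$, where $\kappa\in(0,1)$ is chosen below, and
\[
f=u_{+}^{s}\,\bar{u}(\cdot+Le_{1})^{\delta}\,\bar{u}(\cdot-Le_{1})^{\delta}.
\]
Then $f\geqq c$ in $B_{1/2}$ and $0\leqq f\leqq C(1+|x|)^{-N-\sigma}$, with $c,C,\sigma>0$ independent of $u,s,\delta,\kappa$.

For $\ell\in[3,\infty)$, let $f_{\ell}$ be the function which is $\ell$-periodic in $x_{1}$ and equals $f$ for $|x_{1}|<\ell/2$. Write $x=(x_{1},x^{\prime})$. Let $w$ be the periodic solution of $-\Delta_{p}w=f_{\ell}$ which tends to $0$ as $|x^{\prime}|\rightarrow\infty$. It exists by exhaustion, since the radial problem in $\R^{N-1}$ with right side $C(1+|x^{\prime}|)^{-N-\sigma}$ provides a supersolution which tends to $0$. It is unique, hence even, by the comparison principle. For $\ell=\infty$ we take $f_{\ell}=f$, and the solution which tends to $0$ as $|x|\rightarrow\infty$.

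Since $\inf w=0$, the estimate of Kilpel\"{a}inen and Mal\'{y} \cite{KM} gives
\[
w(x)\leqq C\int_{0}^{\infty}\Big(r^{p-N}\int_{B(x,r)}f_{\ell}\Big)^{1/(p-1)}\frac{dr}{r}.
\]
Let $|x_{1}|\leqq3\ell/4$ and $d=1+|x|$. The inner integral is at most $C(r/d)^{N}$ for $r\leqq d/10$, and at most $C(1+r/\ell)$ for all $r$. A lower bound follows by comparison with the radial solution with right side $c\mathbf{1}_{B_{1/2}}$. We obtain
\begin{equation}
cU\leqq w\leqq CU\,(1+d/\ell)^{1/(p-1)}\leqq Cd^{-\tau_{1}}\qquad\text{for }|x_{1}|\leqq3\ell/4. \label{two}
\end{equation}
The constants do not depend on $\kappa$, so we can fix $\kappa$ such that $w/w(0)\geqq\kappa U$ in this region. The functions $w$ are bounded in $C_{loc}^{1,\sigma^{\prime}}$ for some $\sigma^{\prime}>0$ \cite{To}. When $\ell=\infty$, the same estimates, rescaled, give
\begin{equation}
|\nabla w|\leqq CU/(1+|x|). \label{grad}
\end{equation}

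Let $\chi$ be an even cutoff function, equal to $1$ on $[-2/3,2/3]$ and supported in $(-3/4,3/4)$. Put $\hat{w}=\chi(x_{1}/\ell)\,w/w(0)$, define $\lambda>0$ by $\int\hat{w}^{p^{\ast}}=\lambda^{N}\int U^{p^{\ast}}$, and set
\[
T_{\ell,\delta}(u,s)=\big(\hat{w}(\lambda\,\cdot),\ s+\ln\lambda\big).
\]
Since $\tau_{1}>\tau$, all these maps take their values in one compact subset of $E\times\R$. By the uniqueness of $w$, they are continuous in $(u,s,\delta)$, and $T_{\ell_{j},\delta_{j}}(u_{j},s_{j})\rightarrow T_{\infty,\delta}(u,s)$ whenever $(u_{j},s_{j},\delta_{j},\ell_{j})\rightarrow(u,s,\delta,\infty)$. At a fixed point we have $\lambda=1$ and $u=\hat{w}$. Then $\bar{u}=w/w(0)$ for $|x_{1}|\leqq\ell/2+L$, and so $w$ solves (\ref{shift}) in $\R^{N}$.\medskip

2) \textit{The degree for $\ell=\infty$, $\delta=0$.} Now $-\Delta_{p}w=u_{+}^{s}$. Write $P_{s}u=\hat{w}(\lambda\,\cdot)$ and $J_{s}(u)=\|u\|_{s+1}/\|\nabla u\|_{p}$. We use the classical monotonicity of inverse iteration, see for example \cite{HL}. If $u$ is positive and in $D^{1,p}$, testing the equation with $u$ and with $w$ gives
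\[
\|u\|_{s+1}^{s+1}\leqq\|\nabla w\|_{p}^{p-1}\|\nabla u\|_{p},\qquad\|\nabla w\|_{p}^{p}\leqq\|u\|_{s+1}^{s}\|w\|_{s+1}.
\]
Hence $J_{s}(w)\geqq J_{s}(u)$. In case of equality $w$ is a multiple of $u$, so $-\Delta_{p}u=cu^{s}$, and $s=Q$ by the Pohozaev identity \cite{DMS}. If moreover $u$ is normalized by $u(0)=1$ and $\|u\|_{p^{\ast}}=\|U\|_{p^{\ast}}$, then $u=U$ by \cite{Ve}, because $u$ is even.

Suppose $P_{s}u=u$. Then $u$ is normalized, it is in $D^{1,p}$ by (\ref{grad}), and $J_{s}(w)=\lambda^{N/(s+1)-N/p^{\ast}}J_{s}(u)$. Thus
\[
(Q-s)\ln\lambda>0\qquad\text{unless }(u,s)=(U,Q).
\]
Consequently, for $0\leqq\theta\leqq1$, the two maps
\[
(u,s)\mapsto\big(P_{s}u,\ s+(1-\theta)\ln\lambda+\theta(Q-s)\big),\qquad(u,s)\mapsto\big(P_{s+\theta(Q-s)}u,\ Q\big)
\]
have no fixed point in $\mathcal{B}$ other than $(U,Q)$. So the Leray-Schauder degree of $I-T_{\infty,0}$ on $\mathcal{B}$ is the index of $U$ as a fixed point of $P_{Q}$.

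Let $\mathcal{K}$ be the closure of the image of $\{\|u-U\|\leqq\rho\}$ under $P_{Q}$. It is a compact set of positive normalized functions. By (\ref{two}), (\ref{grad}) and the local estimates, $J_{Q}$ is continuous on $\mathcal{K}$, and $U$ is its only maximum point there. So the sets $\mathcal{K}\cap\{J_{Q}\geqq J_{Q}(U)-\eta\}$ shrink to $U$ as $\eta\rightarrow0$. For small $\eta$, such a set is invariant under $P_{Q}$, because $J_{Q}$ is invariant under dilations. It also contains the image of a neighbourhood of $U$. Any limit point $u$ of an orbit in this set satisfies $J_{Q}(P_{Q}u)=J_{Q}(u)$, hence $u=U$.

Thus $U$ is asymptotically stable for $P_{Q}$. An asymptotically stable fixed point of a completely continuous map has index $1$ (Browder's principle, see \cite[Section 39]{KZ}). The degree is therefore $1$.\medskip

3) \textit{Existence.} For small $\delta$ and large $\ell$, the linear homotopy between $T_{\ell,\delta}$ and $T_{\infty,0}$ has no fixed point on $\partial\mathcal{B}$. Otherwise, by compactness, such points would accumulate at a fixed point of $T_{\infty,0}$ on $\partial\mathcal{B}$. So $T_{nL,\delta}$ has a fixed point $(u_{n,\delta},s_{n,\delta})\in\mathcal{B}$ for all small $\delta>0$ and all large integers $n$.\medskip

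4) \textit{The exponent is subcritical.} Along a subsequence $n\rightarrow\infty$, these points converge to a fixed point $(u_{\delta},s_{\delta})$ of $T_{\infty,\delta}$. As $\delta\rightarrow0$ we have $s_{\delta}\rightarrow Q$, and $u_{\delta}\rightarrow U$ in $E$ and in $C_{loc}^{1}$. Let $K=u_{\delta}(\cdot+Le_{1})^{\delta}u_{\delta}(\cdot-Le_{1})^{\delta}$. The Pohozaev identity for $-\Delta_{p}u_{\delta}=cKu_{\delta}^{s_{\delta}}$ reads
\[
\frac{N-p}{p}(s_{\delta}+1)=N+\frac{\int(x\cdot\nabla K)\,u_{\delta}^{s_{\delta}+1}}{\int K\,u_{\delta}^{s_{\delta}+1}}=N-2\delta\big(\alpha(L)+o(1)\big).
\]
The last equality follows from (\ref{two}), (\ref{grad}) and dominated convergence. By Lemma \ref{gain},
\[
s_{\delta}+2\delta-Q=2\delta\Big(1-\frac{p\,\alpha(L)}{N-p}\Big)+o(\delta)<0.
\]
We fix a small $\delta>0$, and then $n$ in the subsequence, such that $s=s_{n,\delta}$ satisfies $s+2\delta<Q$. As $s+2\delta>p-1$, a multiple of the corresponding $w$ solves (\ref{shift}) with $c=1$. Its $n$ translates form a bounded G.S. of $(SC)$.

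Finally the subcritical equation $-\Delta_{p}u=u^{s+2\delta}$ has a Dirichlet solution $u$, and $(u,\ldots,u)$ is one for $(SC)$. By the proof of Lemma \ref{slide}, there is no radial G.S.
\end{proof}

\textbf{Open problems:} 1) Does $(R)$ hold on the whole of $\mathcal{P}$ when $a=b=0$? Theorem \ref{cyclic} shows that a proof would need more than cooperativity and the invariances of the system.

2) Can one take $n=2$ in Theorem \ref{cyclic} when $p$ is close to $1$? For which $p$ does the theorem of Serrin and Zou extend to all the systems $(SC)$?

\section{Analysis of the linearized system\label{lin}}

\begin{proof}[Proof of Lemma \ref{one}]
A bar denotes the mean value on the sphere $|x|=r$. The projection of a solution of (\ref{L}) on a spherical harmonic is again a solution.\medskip

$\bullet$ \textit{Case $\pi\in\mathcal{H}$.} The system is $-\Delta\varphi=\delta V^{\delta-1}\psi$, $-\Delta\psi=\mu U^{\mu-1}\varphi$. Since $\varphi_{0}(0)\neq0$, we can choose $c$ such that the radial solution $(f,g)=(\bar{\varphi},\bar{\psi})-c(\varphi_{0},\psi_{0})$ satisfies $f(0)=0$. The functions $U,V,\varphi_{0},\psi_{0}$ tend to $0$ at infinity, so the lower limits of $f$ and $g$ are nonnegative.

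If $g(0)>0$, the integrated equations show that $f$ decreases and $g$ increases on $(0,\infty)$. Then $f$ has a negative limit, which is excluded. If $g(0)<0$, then $f$ increases and $g$ decreases, which is excluded as well. Hence $g(0)=0$, and $f=g=0$.

So $\bar{\varphi},\bar{\psi}\rightarrow0$. Since $|\varphi|\leqq\varphi+2CU$ and $|\psi|\leqq\psi+2CV$, the mean values of $|\varphi|$ and $|\psi|$ also tend to $0$. Each projection of $(\varphi,\psi)$ on a spherical harmonic thus tends to $0$. By (D), those of degree at least $2$ vanish, and the others are combinations of the pairs (\ref{ker}).\medskip

$\bullet$ \textit{Case $\pi\in\mathcal{C}$.} Here $U=V$ and $-\Delta U=U^{Q}$, with $Q=(N+2)/(N-2)$. The functions $g=\mu\varphi+\delta\psi$ and $h=\varphi-\psi$ satisfy
\[
-\Delta g=QU^{Q-1}g,\qquad-\Delta h=(s-\mu)U^{Q-1}h.
\]
We have $s-\mu<1$, because $D=(Q-1)(1+\mu-s)>0$. The mean value $\bar{g}$ is a multiple of $\varphi_{0}$, hence it is $O(U)$. By the lower bounds, the mean values of $|\varphi|$ and $|\psi|$ are $O(U)$.

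Any projection $\tilde{h}$ of $h$ on a spherical harmonic is thus $O(r^{2-N})$, and its gradient is $O(r^{1-N})$. The inequality $\int U^{Q-1}\tilde{h}^{2}\leqq\int|\nabla\tilde{h}|^{2}$ holds because $U$ is a positive solution of $-\Delta U=U^{Q-1}U$. By the equation, its right side equals $(s-\mu)\int U^{Q-1}\tilde{h}^{2}$. So $\tilde{h}=0$, and $\varphi=\psi$. We are reduced to the first case, with $\delta=\mu=Q$.
\end{proof}

\end{document}
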